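\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\To}{\mathbb T}
\newcommand{\Td}{\mathbb T^{\dagger}}
\newcommand{\Gad}{\Gamma^{\dagger}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-degeneracy of spectral gap edges]
{A short proof of non-degeneracy for spectral gap edges of periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an arbitrarily small periodic perturbation of the potential makes the gap edges of a periodic Schr\"odinger operator non-degenerate. Parnovski and Shterenberg proved this in dimension two, allowing the period to grow. Tao and Yang recently proved it in all dimensions with the period fixed. We obtain the latter, stronger statement with two perturbations per edge. The first one minimises the edge plus a quadratic penalty, and forces all Bloch functions at the edge to have the same modulus. The second one imitates a measure on their common nodal set, and removes the degeneracy at all extremal points at once.
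\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}
H=-\Delta+W
\end{equation}
act in $L^2(\R^d)$, $d\ge2$, where $W$ is real, bounded and periodic with respect to a lattice $\Gamma$. Write $\Gad$ for the dual lattice, $\To:=\R^d/\Gamma$ and $\Td:=\R^d/\Gad$. The spectrum of $H$ is the union of the ranges of the band functions $\la_1(\bk)\le\la_2(\bk)\le\dots$, $\bk\in\Td$. Hence every gap has the form $(\mu_-,\mu_+)$, with $\mu_-=\max\la_j$ and $\mu_+=\min\la_{j+1}$ for some $j$. An edge $\mu_\pm$ is called \emph{non-degenerate} if it has the following three properties.

\smallskip
A. Exactly one band function takes the value $\mu_\pm$.

B. It does so at finitely many points of $\Td$.

C. At each of these points its Hessian is definite.
\smallskip

These properties make the effective mass well defined, and they were long conjectured to hold for generic potentials; see the survey \cite{Ku}. Kirsch and Simon \cite{KiSi} verified them at the bottom of the spectrum. Klopp and Ralston \cite{KlRa} showed that A is generic, and Filonov and Kachkovskiy \cite{FiKa} showed that B always holds when $d=2$. Using \cite{FiKa}, Parnovski and Shterenberg \cite[Theorem 1.1]{PaSh} proved the following. If $d=2$, $W$ is smooth and $\epsilon>0$, then there are an integer $N$ and an $N\Gamma$-periodic potential $V$ with $\|V\|_\infty<\epsilon$ such that every gap of $H+V$ longer than $\epsilon$ has non-degenerate edges.

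The conjecture was settled in 2026 by Tao and Yang \cite{TaYa}, in all dimensions and with no change of lattice. Their proof takes Property A from \cite{KlRa}. It then distinguishes two cases, according to whether the density of the Bloch function is stationary along all null directions of the Hessian. In both cases the non-degenerate variables are eliminated by the implicit function theorem. The stationary case is treated by a perturbation near the nodal set. In the other case Sard's theorem lowers the corank of the Hessian, which leads to an induction. Finally, the local statements are assembled over the set of all extremal points.

The purpose of this paper is to give a simpler proof of these results, in the following form.

\begin{thm}\label{main}
Let $W$ be real, bounded and $\Gamma$-periodic, and let $\epsilon>0$. There is a real-valued, real-analytic, $\Gamma$-periodic potential $V$ with $\|V\|_\infty<\epsilon$ such that both edges of every spectral gap of $H+V$ are non-degenerate.
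\end{thm}

\begin{rem}
1. For $d=2$ this contains the theorem of \cite{PaSh}, with $N=1$ and with no restriction on the length of the gaps. The proof also gives a residual set of potentials in $L^\infty(\To)$, which is the theorem of \cite{TaYa}.

2. The new step is Lemma \ref{extremal}. A single minimisation yields Property A, rules out the non-stationary case altogether, and gives all the extremal points a common nodal set. As a result we need no Sard theorem, no induction, no elimination of variables and no patching of local perturbations. We use no result of \cite{KlRa,FiKa,PaSh,TaYa}. The inputs are the textbook facts listed in Section \ref{facts} and Baire's theorem.

3. The rest of the argument is close to \cite{TaYa}. Lemma \ref{nodal} is essentially their Lemma 2.2. We give it a shorter proof, based on the ground state representation (compare \cite{KiSi}). Perturbing near the nodal set, and locating the new minima within $O(t)$ of the old ones, are ideas found in \cite[Section 4]{TaYa}. Quadratic penalisation is a standard device of variational analysis, see e.g.\ \cite{BoPr}, and Euler--Lagrange relations for the density are familiar from extremal eigenvalue problems, see e.g.\ \cite{AsHa}.

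4. As in \cite{PaSh}, if $W$ is smooth and only gaps longer than $\epsilon$ matter, then $V$ may be taken to be a trigonometric polynomial, small in any given Sobolev norm. Indeed, our $V$ is small in the norm \eqref{X}, and $H+V$ has finitely many gaps \cite{Pa}. Replace $V$ by a long partial sum $V'$ of its Fourier series. These gaps keep non-degenerate edges by Lemma \ref{stable}, and any other gap of $H+V'$ has length at most $2\|V-V'\|_\infty$.

5. The theorem fails for discrete operators, by an example in \cite{FiKa}. The continuous setting enters our proof through Lemma \ref{nodal}.
\end{rem}

Section \ref{facts} fixes the notation and recalls the standard facts. Theorem \ref{main} is proved in Section \ref{proof}.

\section{General facts}\label{facts}

All potentials below are real, bounded and $\Gamma$-periodic. Integrals are taken over $\To$ unless another domain is shown, and $\lu\cdot,\cdot\ru$ is the inner product of $L^2(\To)$. The symbol $\nabla$ always refers to $\bx$, while $\partial_\bn$ is the derivative in $\bk$ along a unit vector $\bn$.

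The fibre operators $H(\bk):=(-i\nabla+\bk)^2+W$ act in $L^2(\To)$ with domain $H^2(\To)$. Let $\la_1(\bk;V)\le\la_2(\bk;V)\le\dots$ be the eigenvalues of $H(\bk)+V$. Multiplication by $e^{i\bth\cdot\bx}$, $\bth\in\Gad$, intertwines $H(\bk+\bth)$ and $H(\bk)$. So the eigenvalues and the moduli of the eigenfunctions depend only on the class of $\bk$ in $\Td$. We use the following facts; see \cite[Chapter VII]{Ka} and \cite[Chapters XII, XIII]{ReSi}.

\smallskip
(F1) Each $\la_j$ is continuous in $\bk$, and $|\la_j(\bk;V)-\la_j(\bk;V')|\le\|V-V'\|_\infty$. The gaps of $H+V$ are those of the intervals
\[
\big(\max_\bk\la_j(\bk;V),\ \min_\bk\la_{j+1}(\bk;V)\big),\qquad j\ge1,
\]
that are non-empty. If the $j$th interval is non-empty, we say that the $j$th gap is open.

\smallskip
(F2) Let $\mu$ be an eigenvalue of $H(\bk)+V$, and let $U$ be a potential. As $t\to0$, the eigenvalues of $H(\bk)+V+tU$ near $\mu$ are $\mu+t\tau_l+O(t^2)$, where $\tau_l$ are the eigenvalues of the form $\int U|u|^2$ on the eigenspace of $\mu$.

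\smallskip
(F3) If $\la_j(\bk_0;V_0)$ is simple, then $\la_j(\bk;V)$ is simple and smooth in $(\bk,V)$ near $(\bk_0,V_0)$ in $\R^d\times L^\infty(\To)$. For $\bk$ near $\bk_0$, a normalised eigenfunction $u_\bk$ of $H(\bk)+V_0$ can be chosen to depend smoothly on $\bk$ in $H^2(\To)$. It is then smooth in $\bk$ with values in $C^1(\To)$ as well: iterate the $L^q$ elliptic estimate and the Sobolev embedding in the equation
\[
(1-\Delta)u_\bk=(1+\la_j-|\bk|^2-W-V_0)u_\bk+2i\bk\cdot\nabla u_\bk .
\]

(F4) (Unique continuation.) If $f\in H^2_{\mathrm{loc}}(\R^d)$ satisfies $|\Delta f|\le C|f|$ and vanishes on a ball, then $f\equiv0$.

\smallskip
Our perturbations are taken from the real Hilbert space $X$ of potentials $V=\sum_{\bth\in\Gad}v_{\bth}e^{i\bth\cdot\bx}$ with
\begin{equation}\label{X}
\|V\|^2:=\sum_{\bth\in\Gad}e^{|\bth|}|v_{\bth}|^2<\infty .
\end{equation}
Its elements are real-analytic, and $\|V\|_\infty+\|\nabla V\|_\infty\le C_0\|V\|$. In particular, $X$ embeds compactly in $C(\To)$. Since $X$ contains all real trigonometric polynomials, a real function $f\in L^1(\To)$ with $\int Uf=0$ for all $U\in X$ is zero.

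\section{The approach: main tools}\label{proof}

Note first that an edge is non-degenerate if and only if, at every $\bk$ where it is attained, the eigenvalue is simple and its Hessian is definite. Indeed, simplicity is a restatement of A, and B follows from C because $\Td$ is compact.

\begin{lem}\label{stable}
Fix $j$ and one of the two edges. The potentials $V$ for which the $j$th gap of $H+V$ is open and this edge is non-degenerate form an open subset of $L^\infty(\To)$.
\end{lem}

\begin{proof}
Let $V$ be such a potential and let $V_l\to V$. By (F1), the gap of $H+V_l$ is open for large $l$. Moreover, if its edge is attained at $\bk_l$, then the edge of $H+V$ is attained at every limit point of $(\bk_l)$. By (F3), for large $l$ the eigenvalue at $\bk_l$ is simple and has a definite Hessian.
\end{proof}

It is therefore enough to deal with one edge.

\begin{thm}\label{one}
Suppose that the $j$th gap of $H$ is open, and choose one of its edges. There are $V\in X$ of arbitrarily small norm for which the corresponding edge of $H+V$ is non-degenerate.
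\end{thm}

\begin{proof}[Deduction of Theorem \ref{main}]
Let $\mathcal B_{j,\pm}$ be the set of $V\in X$ for which the $j$th gap of $H+V$ is open and its edge $\mu_\pm$ is degenerate. By Theorem \ref{one}, applied to $W+V$, and by Lemma \ref{stable}, every neighbourhood of a point $V\in\mathcal B_{j,\pm}$ contains a non-empty open set disjoint from $\mathcal B_{j,\pm}$. So these sets are nowhere dense. By Baire's theorem, there are arbitrarily small $V\in X$ that belong to none of them.
\end{proof}

The same deduction works with $L^\infty(\To)$ or $C^\infty(\To)$ in place of $X$, since $X$ embeds continuously in both.

We turn to Theorem \ref{one}. To treat the two edges together, put
\[
E(\bk;V):=\begin{cases}
\la_{j+1}(\bk;V)&\text{for the upper edge},\\
-\la_j(\bk;-V)&\text{for the lower edge}.
\end{cases}
\]
The words `eigenvalue' and `eigenfunction' at $(\bk;V)$ refer to the eigenvalue in this formula, and eigenfunctions are normalised in $L^2(\To)$. Let
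\[
m(V):=\min_\bk E(\bk;V),\qquad S(V):=\{\bk\in\Td:\ E(\bk;V)=m(V)\}.
\]
We must find a small $V\in X$ such that at each point of $S(V)$ the eigenvalue is simple and the Hessian of $E(\cdot\,;V)$ is positive definite. The required perturbation is then $V$ for the upper edge and $-V$ for the lower one.

For small $V$ the gap stays open. Hence the eigenvalue is the first (for the upper edge) or the last (for the lower edge) of those that coincide with it. In both cases (F2) gives
\begin{equation}\label{first}
E(\bk;V+tU)=E(\bk;V)+t\min_u\int U|u|^2+O(t^2),\qquad t\downarrow0,
\end{equation}
where the minimum is over all eigenfunctions $u$ at $(\bk;V)$.

\subsection{The main idea}

A degenerate minimum such as $\kappa^4$ may respond to a perturbation like $\kappa^4+t\kappa$, or like $\kappa^4+t\kappa^2$. In the first model the minimal value is $-c|t|^{4/3}$, and no parabola touches this function from below at $t=0$. We therefore begin by moving to a potential $V_0$ at which $m$ \emph{is} touched from below by a paraboloid. This excludes the first model at all minima and for all perturbations. We then realise the second model, with $t>0$, by means of a positive measure on the nodal set. Such a measure does not affect the eigenfunctions at the edge, but it raises the energy of their neighbours.

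\subsection{All minima have the same density}

\begin{lem}\label{extremal}
There are $V_0\in X$ of arbitrarily small norm with the following properties.
\begin{enumerate}
\item[(i)] At every $\bk\in S(V_0)$ the eigenvalue is simple, and the density $|u_\bk|^2$ of the eigenfunction is one and the same function $\rho$.
\item[(ii)] If $\bk_0\in S(V_0)$ and $\partial_\bn^2E(\bk_0;V_0)=0$, then $\partial_\bn|u_\bk|^2\equiv0$ on $\To$ at $\bk=\bk_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\de>0$ consider the functional $m(V)+\de^{-1}\|V\|^2$ on $X$. By (F1), it exceeds its value at zero whenever $\|V\|>C_0\de$. It is sequentially weakly lower semicontinuous, since $X$ embeds compactly in $C(\To)$. So it attains its minimum at some $V_0$ with $\|V_0\|\le C_0\de$. In terms of the linear functional $\ell(U):=-2\de^{-1}(V_0,U)_X$, minimality says that
\begin{equation}\label{touch}
E(\bk;V_0+U)\ge m(V_0)+\ell(U)-\de^{-1}\|U\|^2\qquad\text{for all }\bk\in\Td,\ U\in X.
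\end{equation}

(i) Let $u$ be any eigenfunction at any $\bk\in S(V_0)$. Replacing $U$ by $tU$ in \eqref{touch} and comparing with \eqref{first}, we get $\int U|u|^2\ge\ell(U)$. The same holds for $-U$, so $\int U|u|^2=\ell(U)$ for all $U\in X$. This determines $|u|^2=:\rho$ independently of $\bk$ and $u$.

Suppose $u_1,u_2$ were orthogonal eigenfunctions at the same $\bk\in S(V_0)$. For every complex $\zeta$ with $|\zeta|=1$ we would have
\[
\rho=\tfrac12|u_1+\zeta u_2|^2=\rho+\re(\zeta\bar u_1u_2),
\]
and so $\bar u_1u_2\equiv0$. This is impossible, because $|\bar u_1u_2|=\rho$.

(ii) Fix $U\in X$. By (i) and (F3), the function
\[
h(s,t):=E(\bk_0+s\bn;V_0+tU)-t\ell(U)+\de^{-1}t^2\|U\|^2
\]
is smooth near the origin, and by \eqref{touch} it has a minimum there. Its Hessian at the origin is thus non-negative. Since $h_{ss}(0,0)=0$, this forces $h_{st}(0,0)=0$. By \eqref{first}, $h_{st}(0,0)$ equals $\int U\,\partial_\bn|u_\bk|^2$ at $\bk=\bk_0$, and $U$ is arbitrary.
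\end{proof}

\subsection{Null directions and the nodal set}

The next lemma holds for any bounded $W$; we shall apply it to $W\pm V_0$.

\begin{lem}[cf.\ {\cite[Lemma 2.2]{TaYa}}]\label{nodal}
Let $\la(\bk)$ be a simple eigenvalue of $H(\bk)$ for $\bk$ near a critical point $\bk_0$ of $\la$, and let $u_\bk$ be as in \textup{(F3)}. Put $u:=u_{\bk_0}$ and $v:=\partial_\bn u_\bk|_{\bk=\bk_0}$. Suppose that $\re(\bar uv)\equiv0$ and that $v$ vanishes wherever $u$ does. Then $\partial_\bn^2\la(\bk_0)>0$.
\end{lem}

\begin{proof}
Write $D:=-i\nabla+\bk_0$, $P:=\bn\cdot D$, $L:=H(\bk_0)-\la(\bk_0)$ and $\la'':=\partial_\bn^2\la(\bk_0)$. We have $H(\bk_0+s\bn)=H(\bk_0)+2sP+s^2$. Differentiating the eigenvalue equation once in $s$ gives $Lv=-2Pu$. Differentiating it twice and pairing with $u$ gives $\la''=2+4\re\lu Pu,v\ru$. Therefore $\la''=2Q(v)$, where
\[
Q(f):=1+4\re\lu Pu,f\ru+\int\big(|Df|^2+(W-\la(\bk_0))|f|^2\big),\qquad f\in H^1(\To).
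\]
For real $p\in C^1(\To)$ we have the pointwise identity
\[
|D(pu)|^2=|u|^2|\nabla p|^2+\re\big(Du\cdot\overline{D(p^2u)}\big).
\]
Since $Lu=0$, the integral in $Q(ipu)$ equals $\int|u|^2|\nabla p|^2$. Also
\[
4\re\lu Pu,ipu\ru=-2\int p\,\bn\cdot\nabla|u|^2=2\int|u|^2\,\bn\cdot\nabla p .
\]
Hence
\begin{equation}\label{square}
Q(ipu)=\int|u|^2|\bn+\nabla p|^2 .
\end{equation}

If $v\equiv0$, then $\la''=2$ and we are done. Otherwise, take a small closed ball $B$ on which $v$, and hence $u$, has no zeros. On the set $\{u\ne0\}$ we have $v=ipu$ with a real $C^1$ function $p$, which may be unbounded. Choose a smooth function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$, and put $v_\eta:=\chi(|v|/\eta)v$ for $\eta>0$. This function vanishes near $\{u=0\}$. So $v_\eta=ip_\eta u$ with real $p_\eta\in C^1(\To)$, and $p_\eta=p$ on $B$ for small $\eta$. Moreover, $v_\eta\to v$ in $H^1(\To)$ as $\eta\to0$ by dominated convergence, because $|\nabla v_\eta|\le C|\nabla v|$ and $\nabla v=0$ almost everywhere on $\{v=0\}$. Now \eqref{square} yields
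\[
\la''=2\lim_{\eta\to0}Q(v_\eta)\ge2\int_B|u|^2|\bn+\nabla p|^2 .
\]

Suppose that the last integral is zero. Lifting everything to $\R^d$, we get $p=c-\bn\cdot\bx$ on $B$ for some constant $c$. The function
\[
f:=e^{i\bk_0\cdot\bx}\big(v+i(\bn\cdot\bx-c)u\big)
=\frac{d}{ds}\Big|_{s=0}e^{i(\bk_0+s\bn)\cdot\bx-ics}\,u_{\bk_0+s\bn}
\]
vanishes on $B$. It solves $(-\Delta+W-\la(\bk_0))f=0$ in $\R^d$, since $\bk_0$ is a critical point. By (F4), $v=i(c-\bn\cdot\bx)u$ everywhere. This is impossible, as $u\not\equiv0$ and both $u$ and $v$ are periodic.
\end{proof}

\subsection{One perturbation for all minima}

We can now prove Theorem \ref{one}. Take $V_0$ and $\rho$ from Lemma \ref{extremal}, and put $S:=S(V_0)$ and $F_0:=E(\cdot\,;V_0)-m(V_0)\ge0$.

\smallskip
Step 1. A measure on the nodal set.

Let $\nu$ be a finite non-negative measure whose support is $Z:=\{\rho=0\}$. For instance, take summable positive point masses along a dense sequence in $Z$, or $\nu=0$ if $Z$ is empty. For $\bk$ near $S$ the eigenvalue is simple, and we put
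\[
g(\bk):=\int|u_\bk|^2\,d\nu .
\]
Let $\bk_0\in S$. By Lemma \ref{extremal}(i), the zero set of $u_{\bk_0}$ is exactly $Z$. So $g$ and its first derivatives vanish at $\bk_0$, and for every unit vector $\bn$
\begin{equation}\label{positive}
\partial_\bn^2(F_0+g)(\bk_0)=\partial_\bn^2F_0(\bk_0)+2\int\big|\partial_\bn u_\bk|_{\bk=\bk_0}\big|^2\,d\nu>0 .
\end{equation}
To see the inequality, note that both terms are non-negative. If both were zero, then Lemma \ref{extremal}(ii) and the choice of $\nu$ would give the two hypotheses of Lemma \ref{nodal}. That lemma would then contradict $\partial_\bn^2F_0(\bk_0)=0$.

As $F_0+g$ vanishes on $S$, inequality \eqref{positive} shows that each point of $S$ is isolated. Hence $S$ is finite.

\smallskip
Step 2. Replacing the measure by a potential.

The derivatives of $|u_\bk|^2$ in $\bk$ of orders $0$, $1$ and $2$, taken at the points of $S$, span a finite-dimensional space $\mathcal F$ of real continuous functions on $\To$. Each $U\in X$ defines a functional $f\mapsto\int Uf$ on $\mathcal F$. No non-zero $f$ is annihilated by all of them, so they exhaust the dual space $\mathcal F^*$. Choose $U\in X$ with $\int Uf=\int f\,d\nu$ for all $f\in\mathcal F$. Then
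\[
G(\bk):=\int U|u_\bk|^2
\]
agrees with $g$ up to second order at every point of $S$.

\smallskip
Step 3. The potential $V_0+tU$ works for all small $t>0$.

Put $F_t:=E(\cdot\,;V_0+tU)-m(V_0)$ and $\Phi:=F_0+G$. At each $\bk_0\in S$, the function $\Phi$ and its first derivatives vanish. By \eqref{positive} there are $c>0$ and a closed ball centred at $\bk_0$ on which
\[
\partial_\bn^2\Phi\ge2c\quad\text{for all }\bn,\qquad\text{and hence}\qquad\Phi(\bk)\ge c|\bk-\bk_0|^2 .
\]
Take these finitely many balls so small that the eigenvalue is simple on them for small $t$. By (F3) and \eqref{first}, on each of them
\[
F_t=F_0+tG+t^2R_t=(1-t)F_0+t\Phi+t^2R_t,
\]
where $R_t$ is bounded in $C^2$ uniformly in $t$.

Let $\bk$ be any point where $F_t$ attains its minimum over $\Td$. By (F1), for small $t$ it lies in one of the balls, say the one centred at $\bk_0$. The inequality $F_t(\bk)\le F_t(\bk_0)$ gives
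\[
(1-t)F_0(\bk)+ct|\bk-\bk_0|^2\le Ct^2|\bk-\bk_0| .
\]
Both terms on the left are non-negative. So $|\bk-\bk_0|=O(t)$, and then $F_0(\bk)=O(t^3)$. Using $F_0\ge0$ once more, with $s:=t^{3/4}$, we obtain
\[
0\le F_0(\bk+s\bn)+F_0(\bk-s\bn)=2F_0(\bk)+s^2\partial_\bn^2F_0(\bk)+O(s^4).
\]
Thus $\partial_\bn^2F_0(\bk)\ge-Ct^{3/2}$, and
\[
\partial_\bn^2F_t(\bk)\ge2ct-O(t^{3/2})>0
\]
for small $t>0$, uniformly in $\bn$ and in the choice of $\bk$. So at every point of $S(V_0+tU)$ the eigenvalue is simple and the Hessian is positive definite. Since $V_0$, and then $t$, can be taken arbitrarily small, this proves Theorem \ref{one}, and with it Theorem \ref{main}. \qed

\end{document}
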